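\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\textnormal{P}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\spl}{\rightleftarrows}

\begin{document}

\title{Normalizers and split extensions over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Bourn--Gray characterization of the existence of normalizers
to all finitely complete categories: every monomorphism between split
epimorphisms factors universally through a cartesian map if and only if
every slice category has normalizers. We prove a version of this over a
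fixed base, and show that a pointed category has pullback stable such
factorizations exactly when it is protomodular and has normalizers.
\end{abstract}

\subsection*{Introduction}

The normalizer of a subgroup $H\subset G$ is the largest subgroup of $G$ in
which $H$ is a congruence class. This description does not mention the unit,
and Bourn and Gray \cite{BG}, modifying a definition of Gray \cite{Gr}, gave
it a meaning in every finitely complete category $\E$. Their main theorem,
however, needs a zero object. It says that a \emph{pointed} category has
normalizers if and only if the functor $K$ which sends a split extension to
its kernel is fibrant on monomorphisms.

The search for a non-pointed counterpart was taken up by Bourn \cite{B21}.
He calls $\E$ \emph{$\PP$-decomposable} when every monomorphism between split
epimorphisms has a universal factorization whose first part is a pullback.
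He proves that this property produces normalizers, passes to slices and
coslices, and forces $\E$ to be Mal'tsev. He obtains it from the existence of
normalizers when $\E$ is \emph{quasi-pointed and protomodular}. To our
knowledge this is the only such converse in the literature; the recent work
of Gray \cite{Gr26} on the functor $K$ concerns pointed categories.

We shall give a characterization which needs neither of these hypotheses:
\emph{a finitely complete category is $\PP$-decomposable if and only if all
its slices have normalizers} (Theorem \ref{main}). The slices cannot be
avoided. Normalizers in $\E$ alone are not enough, even in a pointed variety
or in a protomodular variety, and neither are normalizers in all the fibres
$Pt_Y\E$ of the fibration of points.

The fibres do control the situation one base at a time. Each object $Y$ has a
kernel functor $K_Y$ of its own. If $Y$ has a global element, or if $\E$ is
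regular and $Y$ has global support, then \emph{$Pt_Y\E$ has normalizers if
and only if $K_Y$ is fibrant on monomorphisms} (Theorem \ref{fibre}). The
theorem of \cite{BG} is the case where $\E$ is pointed and $Y=0$.

Finally, protomodularity turns out to be expressed by the factorizations
themselves: \emph{a pointed category is stably $\PP$-decomposable if and only
if it is protomodular and has normalizers}. This is a case of Theorem
\ref{stable}, which also applies to every variety with a constant.

The material is arranged as follows.\\
Section 1 treats the slices, and Section 2 the fibres and the functors $K_Y$.
Section 3 deals with stability and protomodularity, and extends the theorem
of \cite{BG} on B-C facc categories. Section 4 contains the examples which
separate the various conditions.

\section{Normalizers in the slice categories}

All our categories are finitely complete. We argue with generalized elements:
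$x\in X$ is a map with codomain $X$, the elements occurring in one formula
have a common domain, and monomorphisms are treated as inclusions. The kernel
relation of a map $f$ is written $R[f]$.

\subsection{Normalizers}

A monomorphism $u:U\into X$ is \emph{normal} to an equivalence relation $R$
on $X$ \cite{B00} when, for all $a\in U$ and $x\in X$,
$$aRx\iff x\in U.$$
A \emph{normal decomposition} of a monomorphism $v:U\into T$ is a triple
$(u,R,w)$ where $u:U\into X$ is normal to $R$ and $w:X\to T$ is any map with
$wu=v$. A morphism $(u',S,h)\to(u,R,w)$ is a map $t$ which sends $S$ into $R$
and satisfies $tu'=u$ and $wt=h$.

\begin{defi}[\cite{BG}]
A normalizer of $v$ is a terminal normal decomposition of $v$. The category
$\E$ has normalizers if each of its monomorphisms has one.
\end{defi}

In a normalizer, $w$ is a monomorphism; the argument of
\cite[Proposition 1.3]{BG} does not need a zero object. Indeed, since $v$ is
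monic, $(u,u):U\into R[w]$ is normal to the restriction of $R\times R$. The
two projections $R[w]\to X$ are then morphisms into a terminal object, so
they are equal. We shall therefore denote a normalizer by $(X,R)$, with
$U\subset X\subset T$.

\subsection{Extremal decompositions}

A \emph{point} $P$ is a split epimorphism $p:P_1\to P_0$ with a chosen
section $s$; we call $P_0$ its base and write $P=(P_1\spl P_0)$. Points and
their maps $\phi=(\phi_0,\phi_1)$ form the category $Pt\E$, in which limits
and monomorphisms are levelwise. The base functor $\PP:Pt\E\to\E$ is a
fibration, with fibres $Pt_Y\E$ and change of base functors $y^*$.

A map $\phi:V\to P$ induces a comparison $\bar\phi:V\to\phi_0^*P$ in the
fibre over $V_0$. It is \emph{cartesian} when $\bar\phi$ is invertible, and
we call it \emph{fibrewise monic} when $\bar\phi$ is a monomorphism.
Monomorphisms and cartesian maps are fibrewise monic, and cartesian maps are
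stable under pullback. We have
\begin{equation}\label{comp}
\overline{\psi\phi}=\phi_0^*(\bar\psi)\circ\bar\phi .
\end{equation}
So cartesian maps compose, fibrewise monic maps compose, and $\phi$ is
cartesian as soon as $\psi\phi$ and $\psi$ are.

The following definition is given in \cite{B21} for monomorphisms; we shall
need it for other maps too.

\begin{defi}
A decomposition of $\phi:V\to P$ is a pair $(c,h)$ of maps $V\to Q\to P$ with
$c$ cartesian and $hc=\phi$. A decomposition $(n,w)$ is extremal when each
decomposition $(c,h)$ admits a unique map $t$ with $tc=n$ and $wt=h$:
$$
\xymatrix@=20pt{
 & Q \ar[dr]^{h} \ar@{.>}[d]^{t} & \\
V \ar[ur]^{c} \ar[r]_{n} & N \ar[r]_{w} & P
}
$$
The category $\E$ is $\PP$-decomposable when every monomorphism of $Pt\E$ has
an extremal decomposition.
\end{defi}

The next two lemmas adapt observations of \cite{B21}, and the first will
often be used without mention.

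\begin{lemma}\label{mono}
A decomposition $(n,w)$ of a fibrewise monic map $\phi:V\to P$ is extremal if
and only if $w$ is a monomorphism and, for every decomposition $(c,h)$ of
$\phi$, the map $h$ factors through $w$.
\end{lemma}
\proof
The condition is clearly sufficient. Suppose $(n,w)$ extremal. The pullback
of the point $R[w]$ along $(n_0,n_0)$ is the kernel relation of the
monomorphism $\bar\phi$, so $(n,n):V\to R[w]$ is cartesian. Both projections
of $R[w]$ are then morphisms from one decomposition to the extremal one.
Hence they coincide, and $w$ is monic.
\endproof

\begin{lemma}\label{transfer}
Let $\phi:V\to P$ be a map of points in $\E/Y$ or in $Pt_Y\E$. Its category
of decompositions is isomorphic to that of the underlying map in $Pt\E$.
\end{lemma}
\proof
A point of $\E/Y$ is a point $P$ of $\E$ with a map $P_0\to Y$; a point of
$Pt_Y\E$ has in addition a section $Y\to P_0$ of this map. The forgetful
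functors preserve and reflect pullbacks. Given a decomposition $V\to Q\to P$
in $Pt\E$, the composites $Q_0\to P_0\to Y$ and, in the second case,
$Y\to V_0\to Q_0$ give the only structure on $Q$ compatible with it. Every
morphism of decompositions respects these structures.
\endproof

\subsection{A characterization}

We first isolate what the zero object is needed for in
\cite[Proposition 1.4]{BG}: it serves to make a kernel normal to the kernel
relation, and any subobject of the terminal object does this equally well.

\begin{prop}\label{key}
Let $\phi:V\into P$ be a monomorphism of $Pt\E$ such that $V_0\to 1$ is a
monomorphism. If $\phi_1:V_1\into P_1$ has a normalizer $(X,R)$, then $\phi$
has an extremal decomposition, through the subpoint $N\subset P$ given by
$$N_0=\{b\in P_0\mid sb\in X\},\qquad N_1=\{a\in P_1\mid (spa,a)\in R\}.$$
\end{prop}
\proof
Since $R$ is a reflexive relation on $X$, these formulas define a subpoint.
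If $a\in V_1$, then $spa\in V_1$ and so $(spa,a)\in R$; thus $V\subset N$. If
$a\in N_1$ and $pa\in V_0$, then $spa\in V_1$, and $a\in V_1$ by normality.
So $V\into N$ is cartesian.

Let $(c,h)$ be a decomposition of $\phi$ through $Q$. The map $c$ is monic,
and we claim that $c_1:V_1\into Q_1$ is normal to the kernel relation $R[p]$
of $p:Q_1\to Q_0$. Take $a\in V_1$ and $z\in Q_1$. If $pa=pz$, then
$pz\in V_0$, and $z\in V_1$ because $c$ is cartesian. If $z\in V_1$, then
$pa=pz$ because both belong to $V_0$ and $V_0\to1$ is monic.

So $(c_1,R[p],h_1)$ is a normal decomposition of $\phi_1$, whence $h_1$
factors through $X$ and sends $R[p]$ into $R$. For $z\in Q_1$ we have
$(spz,z)\in R[p]$, so $(sph_1z,h_1z)\in R$ and $h_1z\in N_1$. For $b\in Q_0$
we have $sh_0b=h_1sb\in X$. Thus $h$ factors through $N$.
\endproof

For an object $T$, let $J(T)$ be the point $T\times T\spl T$ given by the
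first projection and the diagonal. The next statement combines one half of
\cite[Proposition 1.4]{BG} with its non-pointed analogue from \cite{B21}. We
include the proof because we shall use the description of the normalizer.

\begin{prop}\label{back}
Let $v:U\into T$ be a monomorphism, and let $g:Z\into U$ be either $1_U$ or a
map $1\to U$. Suppose that the monomorphism
$g^*J(U)\into J(U)\into J(T)$ has an extremal decomposition $(n,w)$, through
$N=(R\spl X)$. Then $(X,R)$ is a normalizer of $v$.
\end{prop}
\proof
By Lemma \ref{mono} we have $X\subset T$ and $R\subset X\times T$, with
$(x,x)\in R$ for $x\in X$. That $n$ is cartesian means that, for $z\in Z$ and
$t\in T$,
\begin{equation}\label{class}
(gz,t)\in R\iff t\in U.
\end{equation}
Define a point $Q$ by
$$Q_0=R,\qquad Q_1=\{(x,t,t')\mid (x,t)\in R,\ (x,t')\in R\},$$
with $p(x,t,t')=(x,t)$ and $s(x,t)=(x,t,t)$. The map $c:N\to Q$ given by
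$c_0x=(x,x)$ and $c_1(x,t')=(x,x,t')$ is cartesian. The map $h:Q\to J(T)$
given by $h_0(x,t)=t$ and $h_1(x,t,t')=(t,t')$ satisfies $hc=w$. So $(cn,h)$
is a decomposition, and $h$ factors through $N$. In other words, $(x,t)\in R$
and $(x,t')\in R$ imply $t\in X$ and $(t,t')\in R$. Being reflexive, $R$ is
therefore an equivalence relation on $X$.

For $a\in U$ there is, in both cases, an element $z\in Z$ with the same
domain. By (\ref{class}) we have $(gz,a)\in R$. Hence $a\in X$, and $aRt$
holds exactly when $(gz,t)\in R$, that is, when $t\in U$. So $U\into X$ is
normal to $R$.

Finally let $(u',S,f)$ be a normal decomposition of $v$, with $f:X'\to T$.
By normality $u'$ induces a cartesian map from $J(U)$ to the point
$(d_0,s_0):S\spl X'$, and $f$ induces a map from this point to $J(T)$. This
gives a decomposition of $g^*J(U)\into J(T)$. So $f$ factors through $X$ and
sends $S$ into $R$.
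\endproof

\begin{theo}\label{main}
Let $\E$ be any finitely complete category. The following are equivalent:
\begin{enumerate}[(a)]
\item every slice category $\E/Y$ has normalizers;
\item $\E$ is $\PP$-decomposable.
\end{enumerate}
More precisely, if a single slice $\E/Y$ has normalizers, then a monomorphism
$\phi:V\into P$ of $Pt\E$ has an extremal decomposition whenever there is a
map $q:P_0\to Y$ such that $q\phi_0$ is monic.
\end{theo}
\proof
The map $q$ makes $\phi$ a monomorphism of points in $\E/Y$, and the base of
its domain is a subobject of the terminal object of $\E/Y$. Proposition
\ref{key}, applied in $\E/Y$, and Lemma \ref{transfer} give the last
assertion. The choice $Y=P_0$, $q=1_{P_0}$ is always available, whence
$(a)\Rightarrow(b)$.

The implication $(b)\Rightarrow(a)$ is due to Bourn \cite{B21}. Here it
follows from Lemma \ref{transfer} and from Proposition \ref{back}, applied in
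$\E/Y$ with $g=1_U$.
\endproof

Corollary 2.1 and Theorem 3.1 of \cite{B21} state the conclusions below for
$\PP$-decomposable categories. They now become consequences of the existence
of normalizers.

\begin{coro}\label{maltsev}
If all the slices of $\E$ have normalizers, then $\E$ is a Mal'tsev category,
and every monomorphism of internal groupoids in $\E$ has a terminal
factorization whose first part is a discrete fibration.
\end{coro}

\section{Normalizers in the fibres}

We now fix the base $Y$ of the domain, and ask what is encoded by the
normalizers of the one pointed category $Pt_Y\E$.

\subsection{The kernel functors}

A \emph{split extension relative to $Y$} is a cartesian map $k:W\to P$ with
$W_0=Y$:
$$
\xymatrix@=20pt{
W_1 \ar[r]^{k_1} \ar[d]_{p} & P_1 \ar[d]_{p}\\
Y \ar[r]_{k_0} \ar@<-1ex>[u]_{s} & P_0 \ar@<-1ex>[u]_{s}
}
$$
The map $k_0$ is arbitrary. These objects form a category $KPt_Y\E$, whose
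morphisms are the commutative squares in $Pt\E$ with domain component in
$Pt_Y\E$. Let $K_Y:KPt_Y\E\to Pt_Y\E$ send $k$ to $W$. When $\E$ is pointed,
$K_0$ is the functor $K$ of \cite{BG}.

As in \cite{BG}, a \emph{$K_Y$-cartesian} map above $m:V\to K_Y(k)$ is one
which is terminal among the maps above $m$ with codomain $k$, the
factorizations being taken above $1_V$; such maps are called precartesian in
\cite{Gr26}. The functor $K_Y$ is \emph{fibrant on monomorphisms} if they
exist whenever $m$ is monic. Now a map above $m$ with codomain $k$ is exactly
a decomposition of $km$. Hence \emph{$K_Y$ is fibrant on monomorphisms if and
only if every fibrewise monic map $V\to P$ with $V_0=Y$ has an extremal
decomposition.}

\subsection{A characterization over an inhabited base}

\begin{defi}
An object $Y$ is inhabited if there is a map $1\to Y$, or if $\E$ is regular
and $Y\to 1$ is a regular epimorphism.
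\end{defi}

The theorem of \cite{BG}, applied inside $Pt_Y\E$, only reaches the split
extensions for which $k_0$ has a retraction. We reach the others by
multiplying by $Y$ and then descending along $Y\to1$. The descent datum will
come from the universal property itself.

\begin{theo}\label{fibre}
Let $Y$ be an inhabited object of a finitely complete category $\E$. Then
$Pt_Y\E$ has normalizers if and only if $K_Y$ is fibrant on monomorphisms.
The ``if'' part holds for every $Y$.
\end{theo}
\proof
Suppose $K_Y$ fibrant on monomorphisms. Let $v:U\into T$ be a monomorphism of
$Pt_Y\E$, and let $g$ be the map from the zero object of $Pt_Y\E$ to $U$. The
monomorphism $g^*J(U)\into J(T)$, formed in $Pt_Y\E$, has a domain with base
$Y$. So it has an extremal decomposition by Lemma \ref{transfer}, and $v$ has
a normalizer by Proposition \ref{back}.

Conversely, suppose that $Pt_Y\E$ has normalizers, and let $\phi:V\to P$ be
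fibrewise monic with $V_0=Y$. For a point $Q$ put
$Y\times Q=(Y\times Q_1\spl Y\times Q_0)$. The projection
$\pi_Q:Y\times Q\to Q$ is cartesian, and it is a levelwise regular
epimorphism because $Y$ is inhabited. For $f:V\to Q$, let
$\hat f:V\to Y\times Q$ have components $(1_Y,f_0)$ and $(p,f_1)$. Since
$\pi_Q\hat f=f$, the map $\hat f$ is cartesian whenever $f$ is.

As $\phi$ is fibrewise monic, $\hat\phi$ is a monomorphism. The projection
$Y\times P_0\to Y$ and its section $(1_Y,\phi_0)$ make it a map of points in
$Pt_Y\E$, and the base of its domain is terminal there. By Proposition
\ref{key} and Lemma \ref{transfer}, it has an extremal decomposition in
$Pt\E$:
$$
\xymatrix@=24pt{V \ar[r]^{n} & {N\;} \ar@{>->}[r]^-{w} & Y\times P .}
$$
If $(c,h)$ is a decomposition of $\phi$ through $Q$, then
$(\hat c,Y\times h)$ is a decomposition of $\hat\phi$. Therefore
\begin{equation}\label{star}
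Y\times h:Y\times Q\to Y\times P\quad\text{factors through } N.
\end{equation}
In particular $(n,\pi_Pw)$ is a decomposition of $\phi$, and for this one
(\ref{star}) reads, for $i=0,1$:
\begin{equation}\label{cyl}
(y,a)\in N_i\ \text{ and }\ y'\in Y\quad\Longrightarrow\quad (y',a)\in N_i .
\end{equation}

We deduce that $N=Y\times M$ for some subpoint $M\subset P$. If there is a
map $e:1\to Y$, then by (\ref{cyl}) we may take
$M_i=\{a\in P_i\mid(e,a)\in N_i\}$. If $\E$ is regular, take for $M$ the
levelwise image of $\pi_Pw$. Then $N\subset Y\times M$; and $Y\times M$ is
the image of $Y\times\pi_Pw$, which is contained in $N$ by (\ref{cyl}).

The map $\pi_Mn:V\to M$ is cartesian, so we have a decomposition of $\phi$
through $M$. For any decomposition $(c,h)$ through $Q$, the map
$h\pi_Q=\pi_P(Y\times h)$ factors through $M$ by (\ref{star}). Since $\pi_Q$
is a levelwise regular epimorphism, $h$ factors through $M$. Lemma \ref{mono}
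concludes the proof.
\endproof

\begin{coro}\label{var}
Let $\E$ be a pointed category, or a one-sorted quasivariety of universal
algebras. Then $\E$ is $\PP$-decomposable if and only if all the fibres
$Pt_Y\E$ have normalizers, and in that case every $K_Y$ is fibrant on
monomorphisms.
\end{coro}
\proof
The fibres of a $\PP$-decomposable category have normalizers by Lemma
\ref{transfer} and Proposition \ref{back}. For the rest, Theorem \ref{fibre}
covers every $Y$ except the empty algebra. A map $\phi$ whose domain has
empty base is cartesian, and then $(\phi,1)$ is extremal.
\endproof

\noindent\textbf{Example.}
The variety of heaps, with the empty heap allowed, is neither pointed nor
protomodular. The choice of an element in a heap $Y$ makes it a group and
identifies the fibre over $Y$ with $Pt_YGp$, which has normalizers
\cite[Proposition 4.6]{BG}. The fibre over the empty heap is trivial. So this
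variety is $\PP$-decomposable.

\medskip

Gray \cite[Theorem 3.1]{Gr26} shows that, for a pointed category, $K$ has
cartesian maps above all morphisms exactly when there are normalizers and
generic split extensions. His product argument \cite[Lemma 2.1]{Gr26} now
works over any inhabited base.

\begin{coro}
For $Y$ inhabited, there are $K_Y$-cartesian maps above all morphisms if and
only if $Pt_Y\E$ has normalizers and each fibre of $K_Y$ has a terminal
object.
\end{coro}
\proof
A terminal object $\gamma:V\to G$ of the fibre above $V$ is the same as an
extremal decomposition of $V\to1$. When it exists, any $\phi:V\to P$ has the
same category of decompositions as $(\gamma,\phi):V\to G\times P$, which is
fibrewise monic. Apply Theorem \ref{fibre}.
\endproof

\subsection{Regular categories}

In a regular category, normalizers in the slices take care of the bases which
are not inhabited as well.

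\begin{prop}\label{reg}
Let $\E$ be regular. Then all its slices have normalizers if and only if all
the functors $K_Y$ are fibrant on monomorphisms.
\end{prop}
\proof
The ``if'' part follows from Theorem \ref{main}. Suppose that the slices have
normalizers. Then $\E$ is $\PP$-decomposable and Mal'tsev, so all its
relations are difunctional \cite{CPP}.

We use the following known fact \cite{B03}: if $e:Q\to Q'$ is a levelwise
regular epimorphism, then so is $\bar e$. Here is the argument. Let
$(b,a')\in Q_0\times_{Q'_0}Q'_1$. After passing to a regular cover of its
domain, we may write $a'=e_1a$. The image of $\bar e$ contains $(b,se_0b)$,
$(pa,se_0b)$ and $(pa,a')$, which come from $sb$, $spa$ and $a$. By
difunctionality it contains $(b,a')$.

Let $\phi:V\to P$ be fibrewise monic, let $(c,h)$ be a decomposition of
$\phi$ through $Q$, and let $e:Q\to Q'$ be the map onto the image
$Q'\subset P$ of $h$. By (\ref{comp}), $\overline{ec}$ is a levelwise regular
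epimorphism, and it is monic since $\bar\phi$ is. So $ec$ is cartesian. For
the decomposition $(1_V,\phi)$, this says that the map $i:V\to I$ onto the
image of $\phi$ is cartesian.

In general $ec=ji$, where $j:I\into Q'$ is the inclusion. By (\ref{comp}),
the monomorphism $\bar j$ becomes invertible when pulled back along the
regular epimorphism $i_0$; hence $j$ is cartesian. Now let $I\to N\into P$ be
the extremal decomposition of $I\into P$. Then $Q'\subset N$, so $h$ factors
through $N$. As $V\to I\to N$ is cartesian, this is an extremal decomposition
of $\phi$.
\endproof

\section{Stability and protomodularity}

The category $\E$ is \emph{protomodular} when all the functors $y^*$ are
conservative; its fibres $Pt_Y\E$ are then protomodular too \cite{BB}. By
(\ref{comp}), in such a category $\psi$ is cartesian as soon as $\psi\phi$
and $\phi$ are.

\subsection{Stable decompositions}

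Following \cite{B21}, a $\PP$-decomposable category is \emph{stably}
$\PP$-decomposable when, for each extremal decomposition $V\into N\into P$ of
a monomorphism and each cartesian map $\theta:P'\to P$, the decomposition
$\theta^{-1}V\into\theta^{-1}N\into P'$ is again extremal. This is checked in
\cite{B21} by direct computation for groups, rings, unitary rings and Lie
algebras. We shall see that protomodularity accounts for it, and is
essentially necessary for it.

\begin{lemma}\label{proto}
Let $\E$ be protomodular, $k:V'\to V$ cartesian and $\phi:V\to P$ fibrewise
monic. If $\phi k$ has an extremal decomposition, through $w:N\into P$, then
$\phi$ has an extremal decomposition through the same $w$.
\end{lemma}
\proof
The pair $(k,\phi)$ is a decomposition of $\phi k$. So $\phi=wn$ for a map
$n$ such that $nk$ is cartesian, and $n$ is cartesian by protomodularity. If
$(c,h)$ is a decomposition of $\phi$, then $(ck,h)$ is one of $\phi k$, and
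$h$ factors through $w$.
\endproof

\begin{rem}
Suppose $\E$ quasi-pointed, so that it has an initial object and $0\to1$ is
monic. Taking $k$ above $0\to V_0$ and using Proposition \ref{key}, we
recover the theorem of \cite{B21} that a quasi-pointed protomodular category
with normalizers is $\PP$-decomposable.
\end{rem}

\begin{prop}\label{st1}
If $\E$ is protomodular and every $K_Y$ is fibrant on monomorphisms, then
$\E$ is stably $\PP$-decomposable. In particular, a regular protomodular
category which is $\PP$-decomposable is stably so.
\end{prop}
\proof
Let $\phi:V\into P$ have its extremal decomposition through $N$, and let
$\theta:P'\to P$ be cartesian. The maps $k:\theta^{-1}V\to V$ and
$\theta^{-1}V\to\theta^{-1}N$ are pullbacks of cartesian maps, hence
cartesian. The fibrewise monic map $\phi k$ has an extremal decomposition,
and by Lemma \ref{proto} it passes through $N$. If $(c,h)$ is a decomposition
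of $\theta^{-1}V\into P'$, then $(c,\theta h)$ is one of $\phi k$. So
$\theta h$ factors through $N$, and $h$ through $\theta^{-1}N$. The last
assertion follows from Theorem \ref{main} and Proposition \ref{reg}.
\endproof

\begin{prop}\label{st2}
Let $\E$ be stably $\PP$-decomposable, and let $y:Y\to B$ be a map with $Y$
inhabited. Then $y^*:Pt_B\E\to Pt_Y\E$ is conservative.
\end{prop}
\proof
Since $y^*$ is left exact, it is enough to show that a monomorphism
$m:V\into P$ of $Pt_B\E$ is invertible when $y^*m$ is.

Let $V\to M\into P$ be the extremal decomposition of $m$. The monomorphism
$M_0\into B$ has a section, so it is invertible. The cartesian map $V\to M$
then lies above an isomorphism, and $M=V$.

Now consider the monomorphism $\hat m:V\into B\times P$, with components
$(1_B,1_B)$ and $(p,m_1)$, and its extremal decomposition $(n,w)$ through
$N$. The pair $(n,\pi_Pw)$ is a decomposition of $m$, so $\pi_Pw$ factors
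through $M=V$. Thus
$$N\subset B\times V.$$
Pull $\hat m$ back along the cartesian map
$\theta=y\times P:Y\times P\to B\times P$. The result is the monomorphism
$y^*V\into Y\times P$ above $(1_Y,y)$, whose comparison is $y^*m$. It is
therefore cartesian, and its extremal decomposition passes through the whole
of $Y\times P$. Stability gives
$$Y\times P=\theta^{-1}N\subset Y\times V.$$
So the regular epimorphism $Y\times P_1\to P_1$ factors through $V_1$, and
$m$ is invertible.
\endproof

Every object of $\E$ is inhabited as soon as $\E$ has an inhabited initial
object. This includes all pointed categories and all one-sorted
quasivarieties with at least one constant.

\begin{theo}\label{stable}
Let $\E$ be a finitely complete category whose objects are all inhabited. The
following are equivalent:
\begin{enumerate}[(a)]
\item $\E$ is stably $\PP$-decomposable;
\item $\E$ is protomodular and all the fibres $Pt_Y\E$ have normalizers.
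\end{enumerate}
If $\E$ has an initial object $0$, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\E$ is protomodular and the pointed category $\E/0$ has
normalizers.
\end{enumerate}
In particular, a pointed category is stably $\PP$-decomposable if and only if
it is protomodular and has normalizers.
\end{theo}
\proof
$(a)\Rightarrow(b)$ Protomodularity is given by Proposition \ref{st2}, and
the normalizers by Lemma \ref{transfer} and Proposition \ref{back}.

$(b)\Rightarrow(a)$ Combine Theorem \ref{fibre} and Proposition \ref{st1}.

$(b)\Rightarrow(c)$ We have $\E/0=Pt_0\E$.

$(c)\Rightarrow(a)$ By Theorem \ref{fibre}, $K_0$ is fibrant on
monomorphisms. Lemma \ref{proto}, with $k$ above $0\to Y$, shows that every
$K_Y$ is. Now apply Proposition \ref{st1}.
\endproof

\begin{rem}
The assumption on the objects is needed. The variety of paragroups considered
in \cite{BG} consists of the groups and the empty set. It is not
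protomodular. It is stably $\PP$-decomposable, because $Gp$ is, groups are
closed under pullbacks in it, and maps out of the empty point are cartesian.
\end{rem}

\subsection{B-C facc categories}

A protomodular category is \emph{B-C facc} when the subobjects in each fibre
$Pt_Y\E$ have centralizers and the functors $y^*$ preserve them. Pointed
protomodular categories with normalizers are B-C facc
\cite[Theorem 4.7]{BG}. In the non-pointed case, the introduction of
\cite{B21} reports that these centralizers exist in protomodular
$\PP$-decomposable categories. The decompositions of maps which are not
monomorphisms give their preservation.

\begin{theo}
Let $\E$ be a protomodular category in which every $K_Y$ is fibrant on
monomorphisms, for instance a regular protomodular category whose slices have
normalizers. Then the functors $y^*$ preserve normalizers, and $\E$ is B-C
facc.
\end{theo}
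\proof
The fibres have normalizers by Theorem \ref{fibre}. Let $y:Y'\to Y$ be a map,
$v:U\into T$ a monomorphism of $Pt_Y\E$, and $(X,R)$, $(X',R')$ the
normalizers of $v$ and $y^*v$. Since $y^*$ is left exact, $y^*X\subset X'$
and $y^*R\subset R'$.

Write $J_Y(T)$ for the point $J(T)$ formed in $Pt_Y\E$ and viewed in $Pt\E$.
By Proposition \ref{back}, the extremal decomposition of the canonical map
$\phi:U\into J_Y(T)$ passes through $(R\spl X)$. By Lemma \ref{proto}, so
does that of $\phi k$, where $k:y^*U\to U$ is cartesian above $y$. But
$$y^*U\longrightarrow(R'\spl X')\longrightarrow J_{Y'}(y^*T)
\longrightarrow J_Y(T)$$
is a factorization of $\phi k$ whose first map is cartesian. So the
projection $y^*T\to T$ sends $X'$ into $X$ and $R'$ into $R$. Hence
$(X',R')=(y^*X,y^*R)$.

By \cite[Proposition 4.5]{BG}, in a pointed protomodular category with
normalizers the centralizer of $v:U\into T$ exists, and it is the inverse
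image along $(0,1):T\to T\times T$ of the normalizer of
$(v,v):U\into T\times T$. This applies in each fibre, and $y^*$ preserves
every step of the construction.
\endproof

\section{Some counterexamples}

For pointed categories we have the implications
$$\text{stably $\PP$-decomposable}\ \Longrightarrow\
\text{$\PP$-decomposable}\ \Longrightarrow\ \text{has normalizers}.$$
The first two examples show that both are strict. The last two show that, in
Theorem \ref{main}, the slices can be replaced neither by $\E$ itself when
$\E$ is protomodular, nor by the fibres when $\E$ is regular.

\subsection{Implication algebras}

Consider the algebras $(T,\setminus,0)$ which are isomorphic to a family of
sets containing $0=\emptyset$ and closed under difference. Up to reversal of
the order they are the implication algebras of Abbott \cite{Ab}, and they
form a pointed variety.

\begin{prop}
This variety has normalizers, but it is not $\PP$-decomposable.
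\end{prop}
\proof
Let $U$ be a subalgebra of a family of sets $T$. Note that
$t\cap(u_1\cup\dots\cup u_r)$ is the value of the term
$$\tau(t,u_1,\dots,u_r)=
t\setminus(\cdots((t\setminus u_1)\setminus u_2)\cdots\setminus u_r).$$
Let $X$ consist of the $t\in T$ such that $t\cap W\in U$ for every finite
union $W$ of members of $U$. It contains $U$, and it is a subalgebra because
$(t\setminus t')\cap W=(t\cap W)\setminus(t'\cap W)$. Let $tRt'$ mean that
the symmetric difference of $t$ and $t'$ is contained in such a $W$. This is
a congruence on $X$, and the class of $0$ is $U$.

Let $(u',S,h)$ be a normal decomposition, with $h:X'\to T$. For $x\in X'$ and
$u_i\in U$, the element $\tau(x,u_1,\dots,u_r)$ is $S$-related to
$\tau(x,0,\dots,0)=0$, so it lies in $U$. Applying $h$, we get $hx\in X$. If
$xSx'$, then $x\setminus x'$ and $x'\setminus x$ lie in $U$, so
$(hx,hx')\in R$. Thus $(X,R)$ is a normalizer.

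The relation $\{(0,0),(0,1),(1,0)\}$ on the two-element algebra is a
subalgebra of its square and is not difunctional. So the variety is not
Mal'tsev, and therefore not $\PP$-decomposable.
\endproof

\subsection{Modules over Boolean rings}

Consider the pairs $(A,L)$ where $A$ is a Boolean ring, not necessarily
unitary, and $L$ is an $A$-module. Morphisms are ring homomorphisms together
with compatible additive maps. The elements of $L$ fixed by some $a\in A$
form a submodule, which is $AL$. Let $\mathbb M$ be the full subcategory of
pairs with $AL=L$. It is pointed, and it is coreflective by means of
$(A,L)\mapsto(A,AL)$. Its finite limits are the coreflections of the
componentwise ones, and its monomorphisms are the componentwise injections.

\begin{prop}
The category $\mathbb M$ is $\PP$-decomposable. It is not protomodular, and
so not stably $\PP$-decomposable.
\end{prop}
\proof
The point $(\mathbb F_2,\mathbb F_2)\spl(\mathbb F_2,0)$ has zero kernel in
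$\mathbb M$ without being trivial. So $\mathbb M$ is not protomodular, and
Theorem \ref{stable} excludes stability.

For a point $Q$, write $Q_0=(A_Q,L_Q)$ and
$Q_1=(A_Q\oplus I_Q,\,L_Q\oplus H_Q)$, where $I_Q$ and $H_Q$ are the
componentwise kernels. Fix $V\subset P$, and put $I=I_V$, $H=H_V$ and
$A'=A_V\oplus I$. By the description of limits, an inclusion $V\subset Q$ is
cartesian if and only if
\begin{equation}\label{crit}
I_Q=I\quad\text{and}\quad A'H_Q\subset H.
\end{equation}
Define
\begin{align*}
A''&=\{a\in A_P\mid aI\subset I,\ aH\subset H\},\\
L''&=\{l\in L_P\mid Il\subset H\},\qquad
H''=\{l\in H_P\mid A'l\subset H\}.
\end{align*}
By commutativity, $L''$ and $H''$ are stable under the subring $A''$.
Moreover $I(L''\oplus H'')\subset H\subset H''$. So
$(A''\oplus I,\,L''\oplus H'')\spl(A'',L'')$ is a subpoint of $P$ in the
category of all pairs, and it contains $V$. Let $N$ be its coreflection. Then
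$V\subset N$ is cartesian by (\ref{crit}).

Let $(c,h)$ be a decomposition through $Q$, so that (\ref{crit}) holds. For
$a\in A_Q$ we have $aI\subset I$ and $aH=aA'H\subset A'H_Q\subset H$. For
$l\in L_Q$ and $i\in I$ we have $il=i(il)\in A'H_Q\subset H$. Since $h$ is
the identity on $V$, it sends $A_Q$, $L_Q$, $I_Q$, $H_Q$ into $A''$, $L''$,
$I$, $H''$ respectively. So it factors through $N$.
\endproof

\subsection{Unitary non-associative rings}

\begin{prop}
The protomodular variety of unitary, not necessarily associative, rings has
normalizers, but it is not $\PP$-decomposable.
\end{prop}
\proof
If $U\subset X$ is normal to $S$, then $0S1$, so $S$ is indiscrete and $U=X$.
Thus a monomorphism has only one normal decomposition, up to a unique
isomorphism, and this is its normalizer.

Let $B=\mathbb Z[b_1,b_2]/(b_1^2,b_2^2)$ and
$A=B\oplus\mathbb Zx\oplus\mathbb Zx'$. Extend the product of $B$ to $A$,
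with the same unit, by setting $(b_1b_2)x=x'$; all other products of two
basis elements different from $1$ which involve $x$ or $x'$ are zero. Take
$P=(A\spl B)$ and $V=(\mathbb Z\oplus\mathbb Zx\spl\mathbb Z)$. For $i=1,2$,
the inclusion of $V$ in the subpoint
$(\mathbb Z\oplus\mathbb Zb_i\oplus\mathbb Zx\spl
\mathbb Z\oplus\mathbb Zb_i)$ is cartesian. A subpoint $N$ which contains
both of these contains $x'$, which lies above $0$ and is not in $V_1$. So
$V\subset N$ is not cartesian.
\endproof

\subsection{A base which is not inhabited}

\begin{prop}
There is a regular category which is not $\PP$-decomposable, although all its
fibres $Pt_Y\E$ have normalizers. In particular the assumption on $Y$ cannot
be dropped from Theorem \ref{fibre}.
\end{prop}
\proof
Let $\mathbb C=Ab^{\mathbb N}$ and $\mathbb D=Ab$, and let
$F:\mathbb C\to\mathbb D$ be the exact functor
$F(C)=\prod_nC_n/\bigoplus_nC_n$. Let $\E$ consist of disjoint full copies of
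$\mathbb C$ and $\mathbb D$, with $\E(D,C)=\mathbb D(D,FC)$ and
$\E(C,D)=\emptyset$. Its terminal object is $0_{\mathbb C}$. The pullback of
a cospan in $\mathbb C$ is computed in $\mathbb C$; any other pullback is
computed in $\mathbb D$, after applying $F$ to the objects from $\mathbb C$.
Every map is an epimorphism of $\mathbb C$ or of $\mathbb D$ followed by a
monomorphism. These epimorphisms are regular in $\E$, and they are pullback
stable since $F$ is exact. So $\E$ is regular. Each fibre $Pt_Y\E$ is
equivalent to $\mathbb C$ or to $\mathbb D$; it is abelian, and so it has
normalizers.

Let $C$ be the constant sequence $\mathbb Z$, $P=(C\spl0_{\mathbb C})$ and
$V=(0_{\mathbb D}\spl0_{\mathbb D})$. For $C'\subset C$ in $\mathbb C$, the
monomorphism $V\into(C'\spl0_{\mathbb C})$ is cartesian exactly when $FC'=0$.
This holds whenever $C'$ is concentrated in one degree. The only subpoint of
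$P$ which contains all of these is $P$ itself, and $FC\neq0$. So $V\into P$
has no extremal decomposition.
\endproof

\noindent MSC (AMS classification): 18E13; 18A32; 18D30; 08C05; 08A30

\noindent Keywords: Normalizer; Split extension; Extremal decomposition;
Slice category; Fibration of points; Protomodular category; Mal'tsev category

\end{document}
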